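\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title{Global bifurcation for a free boundary problem\\ modeling a small arterial plaque}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a free boundary model of early atherosclerosis involving LDL, HDL, macrophages and foam cells. Non-radial stationary plaques were known to bifurcate from a ring of small thickness $\e$, with amplitude much smaller than $\e$. For every $n\ge1$ we construct symmetric plaques with $n$ protrusions of every relative amplitude, up to contact of the free boundary with the artery wall, and prove that they are unique in a natural class. For $n\ge2$, the branch issuing from the bifurcation point $\mu_n$ is an analytic curve which approaches the wall near $\mu=2\mu_n$, with an explicit limiting profile. We find its direction and prove linear instability along it. For $n=1$, we remove the hypothesis $\beta_1\neq\beta_2$ from the known bifurcation theorem.
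\end{abstract}

\section{Introduction}
Atherosclerosis begins with a thin deposit of cholesterol and cells on the wall of an artery. Hao and Friedman \cite{HF} described its growth by a free boundary problem, and Friedman, Hao and Hu \cite{FHH} analyzed a simplified version. The unknowns in that version are the concentrations $L$ and $H$ of LDL and HDL, the density $F$ of foam cells, and the pressure $p$. The density of macrophages is $M_0-F$. In a cross section of the artery, the plaque $\Omega$ lies between the wall $r=1$ and a free boundary $\Gamma$. A stationary plaque satisfies
\begin{align}
-\Delta L&=-k_1\frac{(M_0-F)L}{K_1+L}-\rho_1L,\label{e1}\\
-\Delta H&=-k_2\frac{HF}{K_2+F}-\rho_2H,\label{e2}\\
-D\Delta F-\nabla F\cdot\nabla p&=k_1\frac{(M_0-F)L}{K_1+L}-k_2\frac{HF}{K_2+F}
+\frac{F(M_0-F)}{M_0}\Big(\rho_3-\rho_4-\frac{\lambda L}{\gamma+H}\Big),\label{e3}\\
-\Delta p&=\frac1{M_0}\Big[(M_0-F)\Big(\frac{\lambda L}{\gamma+H}-\rho_3\Big)-\rho_4F\Big]\label{e4}
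\end{align}
in $\Omega$, with the boundary conditions
\begin{gather}
L_r=H_r=F_r=p_r=0\quad\text{on }r=1,\label{e5}\\
\dn L+\beta_1(L-L_0)=\dn H+\beta_1(H-H_0)=\dn F+\beta_2F=0\quad\text{on }\Gamma,\label{e6}\\
p=\kappa,\qquad \dn p=0\quad\text{on }\Gamma.\label{e7}
\end{gather}
Here $\mathbf n$ points out of $\Omega$, and $\kappa$ is the curvature, equal to $-1/R$ on the circle $r=R$. In the evolution problem, $L_t,H_t,F_t$ are added to the left-hand sides of \eqref{e1}--\eqref{e3}, and $\Gamma$ moves with normal velocity $-\dn p$.

All constants other than $L_0$ and $\rho_4$ are positive and fixed. Put $\bar L=\rho_3(\gamma+H_0)/\lambda$ and
\[
\nu_1=\frac{k_1M_0}{K_1+\bar L}+\rho_1,\quad \nu_2=\frac{\rho_2H_0}{\gamma+H_0},\quad
\nu_3=\frac{k_1\bar L}{D(K_1+\bar L)},\quad \mu_c=\frac{\rho_3(\gamma+H_0)}{\beta_1}(\nu_1-\nu_2).
\]
For a small $\e>0$ we replace $L_0$ and $\rho_4$ by
\begin{equation}\label{par}
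\mu=\frac{\lambda L_0-\rho_3(\gamma+H_0)}{\e}=(\gamma+H_0)m,\qquad
\sigma=-\frac{\mu_c}{\gamma+H_0}-\frac{\nu_3}{\beta_2}\rho_4 .
\end{equation}

Zhao and Hu \cite{ZH1} showed that for $\mu>\mu_c$ there is a value $\rho_4=\rho_4(\mu,\e)>0$ for which the ring $1-\e<r<1$ is stationary. The linearization about the ring has the mode $\cos n\theta$ in its kernel at a unique point
\[
\mu_n=-(\gamma+H_0)N_n+O(\e),\qquad N_n=n^2(n^2-1).
\]
By the Crandall--Rabinowitz theorem \cite{CR}, they proved that $\mu_n$ is a bifurcation point if $n\ge2$ and $\mu_n>\mu_c$. The free boundary is then $r=1-\e+\tau\cos n\theta+o(\tau)$ with $|\tau|\ll\e$. In \cite{ZH2} they treated $n=1$, assuming $\mu_c<0$ and $\beta_1\ne\beta_2$. The second assumption serves to separate the mode $1$ from the mode $0$. Local bifurcation has also been established in three dimensions \cite{HH}, with reverse cholesterol transport \cite{ZHZ}, and for a simpler plaque model \cite{HZ}. For a tumor model, the direction of bifurcation was computed in \cite{ZS}.

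We follow the branches through the full range of amplitudes. To do so we reduce \eqref{e1}--\eqref{e7} to the thin-film equation
\begin{equation}\label{tf}
\big(h(h'''+h')\big)'=\sigma h(h-1),
\end{equation}
with errors that remain small as $\min h\to0$. Thin-film limits of Hele-Shaw flows were justified in \cite{GO,MP}. Global branches of steady states were obtained for the Muskat problem in \cite{EEM}, and for a thermocapillary film, up to rupture, in \cite{BHJ}. Those steady problems reduce to second-order equations. Here the growth term prevents such a reduction, and we use a comparison argument instead.

Fix $n\ge1$ and $0<\alpha<1$. A function is \emph{symmetric} if it is even and $2\pi/n$-periodic in $\theta$. Let $\V_A$ be the set of symmetric functions $v(\theta)$ such that
\[
v(0)=-1,\qquad v(\pi/n)=1,\qquad \|v\|_{C^{2+\alpha}}\le A,\qquad v'\ge A^{-1}\sin n\theta\ \text{ on }[0,\pi/n].
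\]
We consider free boundaries
\begin{equation}\label{form}
r=1-\e h(\theta),\qquad h=a(1+sv),\qquad \tfrac14\le a\le4,\quad 0\le s<1,\quad v\in\V_A .
\end{equation}
The number $s$ is the relative amplitude, and the distance from $\Gamma$ to the wall is $\e a(1-s)$. Our main results are as follows.

\begin{thm}\label{T1}
Let $n\ge1$. There is a continuous curve $(v_n(\cdot\,;s),\sigma_n(s))$, $0\le s\le1$, with the following property. For every large $A$ there is $E>0$ such that, for $0<\e<E$, $a\in[\frac14,4]$ and $s\in(0,1)$, there is exactly one choice of $(\mu,\rho_4)$, of $v\in\V_A$, and of a symmetric classical solution of \eqref{e1}--\eqref{e7} with free boundary \eqref{form}, for which
\[
|\mu|+|\rho_4|\le A,\qquad L,H\ge0,\qquad 0\le F\le M_0 .
\]
The triple $(\mu,\rho_4,v)$ is real-analytic in $(a,s)$, and
$\|v-v_n\|_{C^{2+\alpha}}+|\sigma-\sigma_n(s)|\le C\e$ uniformly in $a$ and $s$. For $n=1$ we have $v_1=-\cos\theta$ and $\sigma_1=0$.
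\end{thm}

The next two theorems keep the constraint $\rho_4=\rho_4(\mu,\e)$ used in \cite{ZH1,ZH2}.

\begin{thm}\label{T2}
Let $n\ge2$ and let $\e$ be small. The branch bifurcating at $\mu_n$ extends to an analytic curve of solutions with $\rho_4=\rho_4(\mu,\e)$, parametrized by $s\in[0,1)$. Uniformly in $s$,
\[
r=1-\e h_n(\theta;s)+O(\e^2)\ \text{ on }\Gamma,\qquad \mu(s)=-(\gamma+H_0)\sigma_n(s)+O(\e),
\]
where $h_n$ is the multiple of $1+sv_n$ that solves \eqref{tf} with $\sigma=\sigma_n(s)$. Moreover:
\begin{itemize}
\item[(i)] The bifurcation is a pitchfork, with
\[
\mu(s)=\mu_n-(\gamma+H_0)\Big[N_n\frac{25n^2-7}{12(5n^2-1)}+O(\e)\Big]s^2+O(s^4).
\]
\item[(ii)] As $s\to1$, the distance from $\Gamma$ to the wall tends to zero, and
\[
h_n(\theta;1)=\tfrac23(1-\cos n\theta),\qquad \sigma_n(1)=2N_n=2\sigma_n(0).
\]
\item[(iii)] Given $s_1<1$, if $\e$ is small enough then all solutions with $s\le s_1$ are linearly unstable. The linearized evolution problem has a solution proportional to $e^{\e\zeta t}$, where $\zeta=\sigma_n(s)+o(1)$ as $\e\to0$, and $\sigma_n(s)>0$.
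\end{itemize}
\end{thm}

\begin{thm}\label{T3}
Let $n=1$ and $\mu_c<0$, and let $\beta_1,\beta_2>0$ be arbitrary. There are $E,s_1>0$ such that $\mu_1$ is a symmetry-breaking bifurcation point for every $0<\e<E$. More precisely, there is a continuous curve of solutions, $0\le s<s_1$, with $\rho_4=\rho_4(\mu,\e)>0$, $\mu(0)=\mu_1$, and
\[
r=1-\e a(s)\big(1-s\cos\theta+O(\e s)\big)\ \text{ on }\Gamma,\qquad a(0)=1 .
\]
\end{thm}

\begin{rem}
Theorems \ref{T1} and \ref{T2} allow $\rho_4$ to have either sign. By \eqref{par}, it is positive exactly when $\sigma<-\mu_c/(\gamma+H_0)$. We prove that $\sigma_n\le18N_n$, so for small $\e$ the whole branch has $\rho_4>0$ if $\mu_c<-18(\gamma+H_0)N_n$. Also, by the intermediate value theorem, for every fixed $\mu$ with
\[
\max\{\mu_c,-2(\gamma+H_0)N_n\}<\mu<-(\gamma+H_0)N_n
\]
and small $\e$, a plaque with $n$ protrusions coexists with the ring, and $\rho_4>0$.
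\end{rem}

\begin{rem}
It was suggested in \cite{ZH1} that some branches might be stable. Part (iii) excludes this for $n\ge2$ and $s\le s_1$. We do not decide stability for $n=1$, and we do not prove that $\sigma_n$ is monotone. For $n=1$, continuation up to the wall is proved in the setting of Theorem \ref{T1}, where $L_0$ and $\rho_4$ vary independently.
\end{rem}

Section 2 solves the equations in a prescribed thin region, and Section 3 analyzes the limit problem. Theorems \ref{T1} and \ref{T2} are proved in Section 4, and Theorem \ref{T3} in Section 5. Three computations are placed in the Appendix.

\section{Stationary solutions in a thin region}
Throughout, constants may depend on $n$, $A$ and the fixed parameters, but not on $\e$ or $s$. By symmetry, pointwise estimates are stated for $0\le\theta\le\pi/n$.

\subsection{Change of unknowns}
Put $y=1-r$, $\ell=\e h$ and $z=y/\ell$, so that $\Omega=\{0<y<\ell(\theta)\}$. Write $\bar f=\int_0^1f\dd z$ and $\langle f\rangle=\int_0^{\pi/n}hf\dd\theta\big/\int_0^{\pi/n}h\dd\theta$. Set
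\[
u=\Big(\frac L{L_0}-1,\ \frac{H-H_0}{\gamma+H_0},\ \frac F{M_0}\Big),\qquad p=\text{const}+\e q,\qquad q(0,0)=0 .
\]
Let $b_1,b_2,b_3$ be the right-hand sides of \eqref{e1}--\eqref{e3}, divided by $L_0$, $\gamma+H_0$ and $DM_0$ respectively. Let $(\beta_{(1)},\beta_{(2)},\beta_{(3)})=(\beta_1,\beta_1,\beta_2)$. Apart from the condition $p=\kappa$, the problem reads
\begin{equation}\label{sys}
\begin{aligned}
&-\Delta u_i=b_i(u)+\delta_{i3}\,\e D^{-1}\nabla u_3\cdot\nabla q,\qquad -\Delta q=G:=g(u)/\e&&\text{in }\Omega,\\
&\dn u_i+\beta_{(i)}u_i=0,\quad \dn q=0\ \text{ on }\Gamma,\qquad u_y=q_y=0&&\text{on }y=0,
\end{aligned}
\end{equation}
where
\begin{equation}\label{g}
g(u)=(1-u_3)\Big[(\rho_3+\e m)\frac{1+u_1}{1+u_2}-\rho_3\Big]-\rho_4u_3,\qquad b(0)=(-\nu_1,-\nu_2,\nu_3)+O(\e|m|).
\end{equation}
The condition $p=\kappa$ says that $\e q-\kappa$ is constant on $\Gamma$.

\subsection{Linear estimates}
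Call $h$ \emph{admissible} if it has the form \eqref{form}. Treating $s\le\frac12$ and $s\ge\frac12$ separately, we find
\begin{equation}\label{adm}
C^{-1}(h(0)+\theta^2)\le h\le C(h(0)+\theta^2),\qquad |h'|\le C\theta .
\end{equation}
A \emph{cell} is a set $\Omega\cap\{|\theta-\theta_0|<\ell(\theta_0)\}$, dilated in the variables $(\theta,y)$ by the factor $1/\ell(\theta_0)$. As $\e\to0$, cells converge in $C^{2+\alpha}$ to $(-1,1)\times(0,1)$, uniformly in $\theta_0$ and $h$. Hence the standard local estimates for Neumann and Robin problems \cite{GT,Li} hold on cells with uniform constants.

Let $|f|_{j+\alpha}$ be the supremum over all cells of the $C^{j+\alpha}$ norm of the dilated function. Let $\mathcal E$ consist of the symmetric $u\in C^{2+\alpha}(\overline\Omega)$ with $u_y=0$ on $y=0$, and put
\[
[u]=|u_{\theta\theta}|_\alpha+|u_{\theta y}|_\alpha+|u_{yy}|_\alpha,\qquad \|u\|=[u]+|u/\ell|_{1+\alpha}.
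\]
Since $u_y=0$ on $y=0$ and $u_\theta=0$ on $\theta=0$, \eqref{adm} gives
\begin{equation}\label{wt}
|h'/\sqrt h|_{1+\alpha}\le C,\qquad |u_y/\ell|_{1+\alpha}+|u_\theta/\sqrt h|_{1+\alpha}\le C[u].
\end{equation}
On $\Gamma$ we have $\dn u=(ru_y-\ell'u_\theta/r)/\sqrt{r^2+\ell'^2}$. The flux $\Phi(\theta)=\int_0^\ell r^{-1}u_\theta\dd y$ satisfies
\begin{equation}\label{flux}
\Phi'=\int_0^\ell r\Delta u\dd y-\sqrt{r^2+\ell'^2}\,\dn u,\qquad \Phi(0)=\Phi(\pi/n)=0 .
\end{equation}

\begin{lem}\label{lin}
For small $\e$, admissible $h$, $u\in\mathcal E$ and $\beta\in\{\beta_1,\beta_2\}$,
\begin{align}
\|\nabla u\|_{L^\infty}&\le C\mathcal N_0,\qquad \mathcal N_0=\|\Delta u\|_{L^\infty}+|\dn u/\ell|_\alpha,\label{l0}\\
[u]&\le C\mathcal N_1,\qquad \mathcal N_1=|\Delta u|_\alpha+|\dn u/\ell|_{1+\alpha},\label{l1}\\
\|u\|&\le C\big(|\Delta u|_\alpha+|(\dn u+\beta u)/\ell|_{1+\alpha}\big).\label{l2}
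\end{align}
\end{lem}

\begin{proof}
We first remove the flux. By \eqref{flux}, $|\Phi'|\le C\ell\mathcal N_0$ and $|\Phi|\le C\theta\ell\mathcal N_0$. Define a symmetric function $P(\theta)$ by $P'=\Phi/\int_0^\ell r^{-1}\dd y$. From \eqref{adm} and \eqref{wt},
\[
|P'|\le C\theta\mathcal N_0,\qquad |P''|\le C\mathcal N_0,\qquad |P''|_\alpha\le C\mathcal N_1 .
\]
Thus $U=u-P$ has zero flux, and its data norms are bounded by $C\mathcal N_0$ and $C\mathcal N_1$.

We claim that $|\nabla U|\le C\ell\mathcal N_0$. Otherwise there is a sequence with $\e\to0$, $\max|\nabla U|/\ell=1$ and $\mathcal N_0\to0$. Let the maximum be attained at angle $\theta_0$, and put $\ell_0=\ell(\theta_0)$. Consider the functions
\[
\ell_0^{-2}\big(U(\theta_0+\ell_0x_1,\ell_0x_2)-U(\theta_0,0)\big).
\]
We have $\ell/\ell_0\to1$ locally uniformly. By local $C^{1+\alpha}$ estimates, a subsequence converges in $C^1_{\rm loc}$, up to the boundary, to a harmonic function on $\mathbb R\times(0,1)$. The limit has zero Neumann data and zero flux, and the maximum of its gradient is $1$. By reflection and Liouville's theorem it is a linear function of $x_1$. Zero flux makes it constant, a contradiction.

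The claim gives \eqref{l0}. Together with the Schauder estimate on cells it gives \eqref{l1}. For \eqref{l2}, the supersolution of Appendix \ref{A1} bounds $|u|/\ell$ by the right-hand side. The Schauder estimate for the Robin problem then bounds $|u/\ell|_{1+\alpha}$, and \eqref{l1} bounds $[u]$.
\end{proof}

Consequently the problems
\begin{equation}\label{RN}
\begin{aligned}
-\Delta u&=f,&\dn u+\beta u&=\ell\psi,\\
-\Delta q-m&=f,&\dn q&=\ell\psi,\qquad q(0,0)=0,
\end{aligned}
\end{equation}
have unique solutions $u\in\mathcal E$ and $(q,m)\in\mathcal E\times\mathbb C$. They satisfy $\|u\|+[q]+|m|\le C(|f|_\alpha+|\psi|_{1+\alpha})$, where the bound on $m$ follows from \eqref{flux}.

To control derivatives with respect to $h$, we allow $h$ to be complex. For admissible $h_0$ let
\[
\B(h_0)=\{h\text{ complex and symmetric}:\ |h(0)-h_0(0)|<\delta h_0(0),\ \|h-h_0\|_{C^{2+\alpha}}<\delta\}.
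\]
For $h\in\B(h_0)$, all equations are pulled back to the region of $h_0$, keeping $(\theta,z)$ fixed. By Appendix \ref{A2}, this changes the operators in \eqref{RN} by $O(\delta)$ in the above norms. We fix $\delta$ small, independently of $\e$ and $h_0$. By a Neumann series, the solution operators are holomorphic on $\B(h_0)$ and satisfy the same bounds.

Let $R_\beta f$ denote the solution $u$ of \eqref{RN} with $\psi=0$. The function $\ell/\beta-y^2/2$ solves this problem for $f=1$, up to errors $O(\e)$ in $|f|_\alpha+|\psi|_{1+\alpha}$. Therefore
\begin{equation}\label{R1}
|R_\beta f|_\alpha\le C\e|f|_\alpha,\qquad \big|\ell^{-1}R_\beta1-\beta^{-1}\big|_\alpha\le C\e .
\end{equation}
Next suppose that $-\Delta q=G$ and $\dn q=\ell\psi$. By \eqref{wt}, the flux of $q$ satisfies $\Phi/\ell=(q|_\Gamma)'+O(\e[q])$. With $\mathcal N=|G|_\alpha+|\psi|_{1+\alpha}$, identity \eqref{flux} then gives
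\begin{equation}\label{trace}
\int_0^{\pi/n}h(\bar G+\psi)\dd\theta=O(\e\mathcal N),\qquad
(q|_\Gamma)'=-\frac1h\int_0^\theta h(\bar G+\psi)\dd\theta+O(\e\mathcal N).
\end{equation}
The identity \eqref{flux} only uses the divergence form of $\Delta$, so \eqref{trace} also holds for complex $h$.

\subsection{The nonlinear system}
We regard $h$ and $\sigma$ as given, and $m$ as an unknown.

\begin{lem}\label{nonlin}
Let $\sigma$ range over a bounded subset of $\mathbb C$, let $h\in\B(h_0)$, and let $\e$ be small. Then \eqref{sys} has a solution $(u,q,m)$, holomorphic in $(h,\sigma)$, with $\|u\|+[q]+|m|\le C$ and
\begin{equation}\label{lead}
\begin{gathered}
|G-m-\sigma h|_\alpha\le C\e,\qquad m=-\sigma\langle h\rangle+O(\e),\\
(q|_\Gamma)'=\frac\sigma h\int_0^\theta h(\langle h\rangle-h)\dd\theta+O(\e).
\end{gathered}
\end{equation}
For real data this solution has $L,H>0$ and $0<F<M_0$. It is the only symmetric solution with $L,H\ge0$, $0\le F\le M_0$ and $m$ in a given bounded set.
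\end{lem}

\begin{proof}
Since $|u|_\alpha\le C\e\|u\|$, the differential equations have the form
\[
-\Delta u=(-\nu_1,-\nu_2,\nu_3)+O(\e),\qquad
-\Delta q-m=\e^{-1}\big(\rho_3(u_1-u_2)-\rho_4u_3\big)+O(\e).
\]
The remainders are holomorphic, and they are $O(\e)$ in $|\cdot|_\alpha$ on bounded sets of $(u,q,m)$. By Cauchy's estimates their Lipschitz constants are $O(\e)$. The linear part is triangular, and by \eqref{RN} its inverse is uniformly bounded. The contraction principle gives a holomorphic solution, unique in any fixed large ball once $\e$ is small.

By \eqref{R1}, $u_i/\ell=b_i(0)/\beta_{(i)}+O(\e)$. This gives the asserted signs and, by \eqref{par}, the first formula in \eqref{lead}. The other two formulas follow from \eqref{trace}.

It remains to show that every solution with the stated signs lies in a fixed ball. The maximum principle gives $L\le L_0$ and $H\le H_0$, so $b$ and $g$ are bounded. By \eqref{l0}, $\nabla p$ is bounded. Appendix \ref{A1} gives $|u|\le C\ell$, and the $C^{1+\alpha}$ estimates on cells give $|u/\ell|_{1+\alpha}\le C$. Hence $|G|_\alpha\le C$. Finally \eqref{l1} bounds $[q]$ and \eqref{l2} bounds $\|u\|$.
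\end{proof}

For $h\equiv1$ the solution is radial, and $m=m_*(\sigma)=-\sigma+O(\e)$ with $m_*'=-1+O(\e)$. Thus the constraint $\rho_4=\rho_4(\mu,\e)$ of \cite{ZH1} is
\begin{equation}\label{rad}
m=m_*(\sigma).
\end{equation}
We use \eqref{rad} to define $\rho_4(\mu,\e)$, and hence $\mu_n$, also when $\mu\le\mu_c$.

\section{Bifurcations -- preparations}
In this section $h=1+sv$, $0\le s\le1$, and $v\in\V:=\bigcup_A\V_A$. The limit problem is
\begin{equation}\label{lim}
\F_0(v,\sigma,c;s):=v''+v+\sigma\int_0^\theta\frac Jh\dd\theta-c=0,\qquad J=\int_0^\theta h(\langle v\rangle-v)\dd\theta .
\end{equation}
We view $\F_0$ as a map into the symmetric $C^\alpha$ functions. Variations $\dot v$ are symmetric $C^{2+\alpha}$ functions that vanish at $0$ and $\pi/n$.

By \eqref{adm}, $|J/h|\le C\theta$ on a complex neighborhood of $\V_A$, uniformly for $s\in[0,1]$. Hence the integral term in \eqref{lim} is holomorphic and bounded with values in the Lipschitz functions. It is also continuous in $s$ up to $s=1$, uniformly on this neighborhood, as one sees by treating small $\theta$ separately. It follows that the derivative $D\F_0$ with respect to $(v,\sigma,c)$ is continuous in all variables. It is Fredholm of index zero, because the two constraints on $\dot v$ balance the two scalar unknowns.

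\begin{thm}\label{limit}
For every $s\in[0,1]$, problem \eqref{lim} has a unique solution $(v_n,\sigma_n,c_n)$ with $v_n\in\V$. It is continuous in $s$, it stays in a fixed set $\V_A$, and $D\F_0$ is invertible there. For $n=1$, $v_1=-\cos\theta$ and $\sigma_1=0$. For $n\ge2$,
\begin{equation}\label{bds}
\tfrac2{27}N_n\le\sigma_n\le18N_n,\qquad \tfrac13\le1+s\langle v_n\rangle\le2 ,
\end{equation}
and $v_n=-\cos n\theta$ at $s=0$ and $s=1$, with $\sigma_n(0)=N_n$ and $\sigma_n(1)=2N_n$.
\end{thm}

Differentiating \eqref{lim} gives $v'''+v'=-\sigma J/h$, where $J>0$ on $(0,\pi/n)$. Testing with $\sin n\theta$, we obtain
\[
(n^2-1)\int_0^{\pi/n}v'\sin n\theta\dd\theta=\sigma\int_0^{\pi/n}\frac Jh\sin n\theta\dd\theta .
\]
For $n=1$ this forces $\sigma=0$, and then $v=-\cos\theta$. The same test applied to the linearized equation gives $\dot\sigma=0$. Then $\dot v=\dot c(1-\cos\theta)$, and $\dot v(\pi)=0$ gives $\dot c=0$. This proves the theorem for $n=1$. In the rest of the section $n\ge2$, so that $\sigma>0$.

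\subsection{A comparison lemma}
We take $x=v(\theta)$ as the independent variable and put $w(x)=v'(\theta)^2$. For $v\in\V$, the function $w/(1-x^2)$ is continuous and positive on $[-1,1]$, and $\int_{-1}^1w^{-1/2}\dd x=\pi/n$. Let $\mathrm d\omega=(1+sx)w^{-1/2}\dd x$ and $Z=\int_{-1}^1\mathrm d\omega$. Then
\begin{equation}\label{J}
J=\frac1Z\int_{-1}^x\!\int_x^1(x_2-x_1)\dd\omega(x_2)\dd\omega(x_1),\qquad f:=\frac J{(1+sx)\sqrt w}>0 .
\end{equation}
Since $v'''=\frac12v'w''$, equation \eqref{lim} becomes
\begin{equation}\label{w}
-\tfrac12w''=1+\sigma f\qquad(-1<x<1).
\end{equation}
We compare two profiles through the extreme values of their ratio, as in the theory of positive operators \cite{Kr}. We use the following elementary fact, valid also at an endpoint $x_0$:
\begin{equation}\label{fact}
\text{a nonnegative function which is $o(|x-x_0|)$ is not strictly concave near $x_0$.}
\end{equation}

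\begin{lem}\label{comp}
Let $v\in\V$ solve \eqref{lim}. Let $\tilde v\in\V$ satisfy $-\frac12\tilde w''=1+\tilde\sigma(x)\tilde f$, with the same $s$, where $0<\sigma_-\le\tilde\sigma(x)\le\sigma_+$. Let $\Lambda_+$ and $\Lambda_-$ be the maximum and minimum of $w/\tilde w$ on $[-1,1]$. Then $\Lambda_-\le1\le\Lambda_+$, and
\begin{equation}\label{cmp}
\sigma_-\Lambda_-\Lambda_+^{3/2}\le\sigma\tilde Z/Z\le\sigma_+\Lambda_+\Lambda_-^{3/2}.
\end{equation}
In particular, $\Lambda_+/\Lambda_-\le(\sigma_+/\sigma_-)^2$.
\end{lem}

\begin{proof}
The first assertion holds because $w^{-1/2}$ and $\tilde w^{-1/2}$ have the same integral. The ratio of the double integrals in \eqref{J} for $w$ and $\tilde w$ lies between $1/\Lambda_+$ and $1/\Lambda_-$. Put $k=\sigma\tilde Z/Z$. Then
\[
\frac k{\sigma_+\Lambda_+}\Big(\frac{\tilde w}w\Big)^{1/2}\le\frac{\sigma f}{\tilde\sigma\tilde f}\le\frac k{\sigma_-\Lambda_-}\Big(\frac{\tilde w}w\Big)^{1/2}.
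\]
Suppose the left inequality in \eqref{cmp} fails. Then $\sigma f<\Lambda_+\tilde\sigma\tilde f$ near a point $x_0$ where $w/\tilde w=\Lambda_+$. Hence, near $x_0$,
\[
\tfrac12(\Lambda_+\tilde w-w)''=(1-\Lambda_+)+(\sigma f-\Lambda_+\tilde\sigma\tilde f)<0 .
\]
But $\Lambda_+\tilde w-w$ is nonnegative and is $o(|x-x_0|)$. At an interior point this is because $x_0$ is a minimum. At an endpoint it is because $\tilde w=O(|x-x_0|)$. This contradicts \eqref{fact}.

If the right inequality fails, then $\sigma f>\Lambda_-\tilde\sigma\tilde f$ near a point where $w/\tilde w=\Lambda_-$. The same argument applies to $w-\Lambda_-\tilde w$.
\end{proof}

\subsection{Proof of Theorem \ref{limit}}
\noindent\textbf{\textit{Step 1. Uniqueness.}}
If $\tilde v$ is a second solution, we may take $\sigma_-=\sigma_+=\tilde\sigma$ in Lemma \ref{comp}. Then $\Lambda_+=\Lambda_-=1$, so $w=\tilde w$ and $\sigma=\tilde\sigma$.

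\medskip\noindent\textbf{\textit{Step 2. Bounds.}}
Take $\tilde v=-\cos n\theta$. Then $\tilde w=n^2(1-x^2)$ and $\langle\tilde v\rangle=s/2$, and an integration gives
\[
\tilde f=\frac1{2n^2}\Big(1+\frac{1-s^2}{1+sx}\Big),\qquad \tilde\sigma(x)=\frac{n^2-1}{\tilde f(x)}\in\big[\tfrac23N_n,\,2N_n\big].
\]
At $s=0$ and $s=1$ the function $\tilde\sigma$ is constant, equal to $N_n$ and $2N_n$ respectively. So $\tilde v$ is the solution in those two cases.

For general $s$, Lemma \ref{comp} gives $\frac19\le\Lambda_-\le\Lambda_+\le9$. Since $\Lambda_+^{-1/2}\le Z/\tilde Z\le\Lambda_-^{-1/2}$, \eqref{cmp} yields the bounds on $\sigma$ in \eqref{bds}. Writing $v=-\cos X(\theta)$, we have $n/3\le X'\le3n$. Hence $v'\ge C^{-1}\sin n\theta$, and the mean of $h$ is at least $\frac13$. As $\langle h\rangle$ is at least the mean of $h$, this proves the rest of \eqref{bds}. The equation bounds $v'''$. The solutions for $0\le s\le1$ therefore form a compact set, contained in a fixed $\V_A$.

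\medskip\noindent\textbf{\textit{Step 3. Nondegeneracy.}}
Let $(\dot v,\dot\sigma,\dot c)$ be a real element of the kernel of $D\F_0$. Both $v$ and $\dot v$ are smooth on $(0,\pi/n)$. Along the family $v+\tau\dot v$, the variation of $w$ at fixed $x$ is $\varphi w$, where
\[
\varphi=2\frac{\mathrm d}{\mathrm d\theta}\Big(\frac{\dot v}{v'}\Big).
\]
By Taylor's formula, $\varphi$ is continuous up to the endpoints, and $\dot v/v'$ vanishes there. Thus $\int\varphi\dd\theta=0$, and the extreme values of $\varphi$ satisfy $\varphi_-\le0\le\varphi_+$. Differentiating \eqref{J} and \eqref{w}, we get
\[
-\tfrac12(\varphi w)''=\sigma f\big(k-\tfrac12\varphi-\Theta\big),\qquad k=\dot\sigma/\sigma-\dot Z/Z .
\]
Here $\Theta(x)$ is an average of $\frac12(\varphi(x_1)+\varphi(x_2))$, so $\varphi_-\le\Theta\le\varphi_+$. Consequently
\begin{align*}
\tfrac12\big((\varphi_+-\varphi)w\big)''&\le\sigma f\big(k-\varphi_+-\tfrac12\varphi-\varphi_-\big),\\
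\tfrac12\big((\varphi-\varphi_-)w\big)''&\le\sigma f\big(\varphi_-+\tfrac12\varphi+\varphi_+-k\big).
\end{align*}
Applying \eqref{fact} at a maximum point and at a minimum point of $\varphi$, we obtain
\[
\tfrac32\varphi_++\varphi_-\le k\le\tfrac32\varphi_-+\varphi_+ .
\]
Hence $\varphi_+\le\varphi_-$, so $\varphi=0$ and $k=0$. It follows that $\dot v$, $\dot\sigma$ and $\dot c$ vanish.

\medskip\noindent\textbf{\textit{Step 4. Existence.}}
The set of $s\in[0,1]$ for which a solution exists contains $0$. It is closed by Step 2, and open by Step 3 and the implicit function theorem. So it is all of $[0,1]$, and the solution is continuous in $s$. \qed

\subsection{The direction of bifurcation}
By \eqref{lim}, the function $h_n=(1+sv_n)/(1+s\langle v_n\rangle)$ solves \eqref{tf}. At $s=1$ it equals $\frac23(1-\cos n\theta)$. Near $s=0$ the solution is analytic in $s$. Let $\eta$ be the coefficient of $\cos n\theta$ in $h_n$, so that $\eta=-s+O(s^3)$. Substitute
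\[
h_n=1+\eta\cos n\theta+\eta^2(a_0+a_2\cos2n\theta)+O(\eta^3),\qquad \sigma_n=N_n+\sigma^{(2)}\eta^2+O(\eta^4)
\]
into \eqref{tf}. The terms of order $\eta^2$ give $a_0=-\frac12$ and $a_2=-\frac{n^2-1}{6(5n^2-1)}$. The coefficient of $\eta^3\cos n\theta$ gives
\[
n^2(4n^2-1)a_2+N_n\big(a_0-\tfrac12a_2\big)=N_n(2a_0+a_2)+\sigma^{(2)} .
\]
Therefore
\begin{equation}\label{dir}
\sigma_n(s)=N_n\Big(1+\frac{25n^2-7}{12(5n^2-1)}s^2\Big)+O(s^4).
\end{equation}

\section{Bifurcations -- Proof of Theorems \ref{T1} and \ref{T2}}

\subsection{Proof of Theorem \ref{T1}}
With $q$ from Lemma \ref{nonlin}, put $\Pi[h,\sigma]=q|_\Gamma-\kappa/\e$. We have a stationary solution exactly when $\Pi$ is constant in $\theta$. The formula $\kappa=-(r^2+2r'^2-rr'')/(r^2+r'^2)^{3/2}$ gives $\kappa=-1-\e(h''+h)+O(\e^2)$ in $C^\alpha$. For $h=a(1+sv)$ define
\[
\F_\e(v,\sigma,c;a,s)=\frac{\Pi[h,\sigma]-\Pi[a,\sigma]}{as}-c .
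\]
Here $\Pi[a,\sigma]$ is a constant. We claim that
\begin{equation}\label{close}
\|\F_\e-\F_0\|_{C^\alpha}\le C\e
\end{equation}
for $0\le s<1$ and bounded $\sigma$, with $(v,a)$ in a fixed complex neighborhood of $\V_A\times[\frac14,4]$. The values $v(0)$ and $v(\pi/n)$ are kept fixed in this neighborhood.

Indeed, \eqref{lead} gives $s(\F_\e-\F_0)=O(\e)$, which proves \eqref{close} for $s$ away from $0$. On a fixed complex disc $|s|\le s_0$ we have $h\in\B(\operatorname{Re}a)$, or $h\in\B(a_0)$ for a nearby $a_0\in[\frac14,4]$. There $s(\F_\e-\F_0)$ is holomorphic and vanishes at $s=0$. The Schwarz lemma gives \eqref{close} on the whole disc.

By Cauchy's estimates, $D\F_\e-D\F_0=O(\e)$. By Theorem \ref{limit} and the compactness of $[0,1]$, the inverse of $D\F_0$ is bounded along the curve $(v_n,\sigma_n,c_n)$. The contraction principle now gives a unique zero of $\F_\e$ in a ball of fixed radius about $(v_n,\sigma_n,c_n)$, and this zero lies within $C\e$ of the center. It is real for real $(a,s)$, and it is analytic in $(a,s)$ by the implicit function theorem. It is holomorphic in $a$ on a fixed neighborhood of $[\frac14,4]$, and also in $s$ on a fixed disc about $0$. For large $A$ it satisfies all the conditions of the theorem.

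To prove uniqueness, suppose there were other solutions along a sequence $\e\to0$. By Lemma \ref{nonlin} they are zeros of $\F_\e$. By \eqref{close},
\[
v''=c-v-\sigma\int_0^\theta\frac{J}{1+sv}\dd\theta+O(\e),
\]
and the right-hand side is precompact in $C^\alpha$. So a subsequence converges in $C^{2+\alpha}$ to a solution of \eqref{lim} in $\V_A$, for some $s\in[0,1]$. By Theorem \ref{limit} this limit is $(v_n,\sigma_n,c_n)$. The subsequence then enters the ball of uniqueness, a contradiction. \qed

\medskip
We denote the resulting parameters by $m(a,s)$ and $\sigma(a,s)$, and record two facts. First, the reflection $\theta\mapsto\pi/n-\theta$ takes $(s,v)$ to $(-s,-v(\pi/n-\cdot))$. By local uniqueness, $m$ and $\sigma$ are even in $s$.

Second, at $s=0$ the equation $\F_\e=0$ is the linearization about a ring, and separation of variables makes it diagonal in the modes $\cos jn\theta$. The solution $v=-\cos n\theta+O(\e)$ has a nonzero component along $\cos n\theta$, so this mode lies in the kernel. That is the equation defining $\mu_n$ in \cite{ZH1,ZH2}. Hence
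\begin{equation}\label{mun}
\mu_n=(\gamma+H_0)\,m(1,0).
\end{equation}

\subsection{Proof of Theorem \ref{T2}}
We must choose $a$ so that \eqref{rad} holds. By \eqref{lead},
\[
m(a,s)-m_*(\sigma(a,s))=\sigma_n(s)\big[1-a(1+s\langle v_n\rangle)\big]+O(\e),
\]
and the remainder is holomorphic in $a$. By \eqref{bds}, this expression has a unique zero
\[
a(s)=(1+s\langle v_n\rangle)^{-1}+O(\e)\in(\tfrac14,4).
\]
The zero is simple, so $a(s)$ is analytic. It is even near $s=0$, and $a(0)=1$. By \eqref{mun} the curve starts at $\mu_n$, and by Theorem \ref{T1} it contains the local branch of \cite{ZH1}, up to a rotation. The expansions of $\Gamma$ and $\mu$ follow, and so does (ii). The expansion of $\mu$ also holds on a fixed complex disc about $s=0$, so \eqref{dir} and Cauchy's estimates give (i).

We now prove (iii). For $s\le s_1$ the function $h$ is bounded below. In the variables $(\theta,z)$, we seek perturbations $(\dot h,\dot u,\dot q)e^{\e\zeta t}$ with $\zeta$ bounded. They satisfy the linearization of \eqref{sys}, with two additional terms. The left-hand side of the equation for $\dot u$ contains
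\[
\e\zeta(\dot u-yu_y\dot h/h),
\]
divided by $D$ in the third component. The condition for $\dot q$ on $\Gamma$ has the additional datum $\ell\psi$, where
\[
\psi=-\zeta\,\frac{\dot h}h\,\frac r{\sqrt{r^2+\ell'^2}} .
\]

Keep $\sigma$ fixed, and for the moment allow a variation $\dot m$. The first additional term is $O(\e)$. So the triangular argument of Lemma \ref{nonlin} determines $(\dot u,\dot q,\dot m)$ from $\dot h$. The result is the derivative of the stationary solution in the direction $\dot h$, plus a correction $(u^c,q^c,m^c)$. The correction satisfies
\[
\|u^c\|=O(\e),\qquad -\Delta q^c=m^c+O(\e),\qquad \dn q^c=\ell\psi ,
\]
where the errors are relative to $\|\dot h\|_{C^{2+\alpha}}$. Normal modes of the evolution problem correspond to the kernel of
\[
\mathcal A_\e(\zeta):C^{2+\alpha}\times\mathbb C\to C^\alpha\times\mathbb C,\qquad(\dot h,\dot c)\mapsto(\dot\Pi-\dot c,\ \dot m),
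\]
acting on symmetric functions.

This family is holomorphic in $\zeta$. By \eqref{lead} and \eqref{trace}, it converges in norm as $\e\to0$ to a family $\mathcal A_0(\zeta)$, locally uniformly in $\zeta$. The limit is Fredholm of index zero, since its principal part is $\dot h''$. By \eqref{trace}, its kernel consists of the solutions of
\[
\zeta\dot h=-\big(h_n(\dot h'''+\dot h')+\dot h(h_n'''+h_n')\big)'+\sigma_n(2h_n-1)\dot h .
\]
This is a regular periodic eigenvalue problem, so its eigenvalues are isolated. By \eqref{tf}, it is solved by $\dot h=h_n$ with $\zeta=\sigma_n$.

We conclude by the operator form of Rouch\'e's argument. Take a sequence $\e\to0$ along which $s$ converges. Choose a small closed disc about the limiting value of $\sigma_n$, with no other eigenvalue in it. On its boundary, $\mathcal A_\e^{-1}$ is uniformly bounded. If $\mathcal A_\e$ were invertible on the whole disc along a subsequence, the maximum principle would bound $\mathcal A_\e^{-1}$ at the center. Then $\mathcal A_0$ would be invertible there, which is false. So for small $\e$ the operator $\mathcal A_\e(\zeta)$, which has index zero, has a nontrivial kernel for some $\zeta$ in the disc. \qed

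\section{Bifurcations -- Proof of Theorem \ref{T3}}
Now $n=1$ and $\mu_c<0$, that is, $\nu_2>\nu_1$. Since $\sigma_1=0$, the constraint \eqref{rad} holds to leading order for every $a$, and we need the next nonzero term. We work with $h\in\B(1)$, and remainders are measured in $|\cdot|_\alpha$.

\subsection{Estimates for $G$}
Let $b^0$ and $g^0$ be the functions $b$ and $g$ at $m=\sigma=0$. Let $u^0$ be the small solution of $u^0_i=R_{\beta_{(i)}}b_i^0(u^0)$. In \eqref{sys} we have $b(u)-b^0(u)=O(\e(|m|+|\sigma|))$, because $\rho_4$ multiplies $u_3$. The drift term is $O(\e[q])$. Hence $\|u-u^0\|\le C\e(|m|+|\sigma|+[q])$, and \eqref{g} gives
\begin{equation}\label{Gfine}
G=m+\sigma h+\e^{-1}g^0(u^0)+O\big(\e(|m|+|\sigma|+[q])\big).
\end{equation}

\begin{lem}\label{order}
There are $j\in\{2,3,4\}$ and real constants $e_0,e_1,e_2$ such that $g^0(u^0)=O(\e^j)$ on $\B(1)$ and, for $h=a(1-s\cos\theta)\in\B(1)$,
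\[
\e^{-j}\,\overline{g^0(u^0)}=\mathcal G[h]+O(\e),\qquad \mathcal G[h]=e_0h^j+e_1h^{j-1}h''+e_2h^{j-2}h'^2 .
\]
Moreover, either $e_1\ne0$, or $e_1=e_2=0$ and $e_0\neq0$.
\end{lem}

\begin{proof}
\textbf{\textit{Step 1.}} Suppose $\beta_1\ne\beta_2$. By \eqref{X1},
\[
g^0(u^0)=\rho_3(\nu_2-\nu_1)R_{\beta_1}1-\rho_4\nu_3R_{\beta_2}1+\text{const}\cdot\ell^2+O(\e^3).
\]
The terms linear in $\ell$ cancel because $\sigma=0$. By \eqref{X2}, the lemma holds with $j=2$ and
\[
e_1=\rho_3(\nu_2-\nu_1)\beta_1^{-1}(\beta_1^{-1}-\beta_2^{-1})\neq0 .
\]
This is the case treated in \cite{ZH2}.

\medskip\noindent\textbf{\textit{Step 2.}} Suppose $\beta_1=\beta_2=\beta$, and write $R=R_\beta$. We iterate $u^0=Rb^0(u^0)$ and use Taylor's formula. Up to $O(\e^5)$, this expresses $g^0(u^0)$ as a linear combination of functions $W$ built from $1$ by products and applications of $R$. The \emph{order} $i\le4$ of $W$ is the number of times $R$ is applied. By \eqref{X1}, $W=(\ell/\beta)^i+O(\e^{i+1})$ on $\B(1)$. For $h=a(1-s\cos\theta)$, induction with \eqref{X1} and \eqref{X2} gives
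\[
W=\Big(\frac\ell\beta\Big)^i\Big\{1+\ell\,\pi_W(z)+\frac{I(W)}\beta\ell''+\frac{I'(W)}\beta\frac{\ell'^2}\ell\Big\}+O(\e^{i+2}).
\]
Here $\pi_W$ is a polynomial, and $I(W),I'(W)$ are constants. The constant $I$ is additive under products, and $I(RW)=I(W)+i+1$.

Put $W_1=R1$, $W_2=RW_1$ and $W_3=RW_2$. The term of order one vanishes because $\sigma=0$. Thus
\[
\rho_3^{-1}g^0(u^0)=S_1W_1^2+S_2W_2+T_1W_1^3+T_2W_1W_2+T_3R(W_1^2)+T_4W_3+(\text{order }4)+O(\e^5).
\]
The values of $I$ on the six displayed functions are $2,3,3,4,5,6$. There are four cases.
\begin{itemize}
\item[(a)] $S_1+S_2\ne0$. Then $j=2$, $e_0\ne0$ and $e_1=e_2=0$.
\item[(b)] $S_1=-S_2\ne0$. Then $j=3$, and $e_1$ is a positive multiple of $2S_1+3S_2=S_2\ne0$.
\item[(c)] $S_1=S_2=0$ and $\sum T_i\neq0$. Then $j=3$, $e_0\ne0$ and $e_1=e_2=0$.
\item[(d)] $S_1=S_2=\sum T_i=0$. Then $j=4$, and $e_1$ is a positive multiple of
\[
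3T_1+4T_2+5T_3+6T_4=T_4-T_2-2T_1 .
\]
\end{itemize}

\noindent\textbf{\textit{Step 3.}} It remains to show that $e_1\ne0$ in case (d). Introduce the positive constants
\begin{gather*}
\nu_0=\nu_1-\rho_1,\qquad \vartheta=\frac{\bar L}{K_1+\bar L}<1,\qquad \varrho=\frac{\rho_4}{\rho_3}=\frac{\nu_2-\nu_1}{\nu_3},\\
d_2=\frac{k_2H_0M_0}{K_2(\gamma+H_0)},\qquad d_3=\frac1D\Big(\frac{k_2H_0}{K_2}+\rho_4\Big).
\end{gather*}
From \eqref{e1}--\eqref{e3}, the value and the Jacobian matrix of $b^0$ at $0$ are
\[
\mathbf b=\begin{pmatrix}-\nu_1\\-\nu_2\\ \nu_3\end{pmatrix},\qquad
\mathbf B=\begin{pmatrix}\vartheta\nu_0-\nu_1&0&\nu_0\\0&-\rho_2&-d_2\\(1-\vartheta)\nu_3&0&-\nu_3-d_3\end{pmatrix}.
\]
With $\mathbf l=(1,-1,-\varrho)$ and $\mathbf c=\mathbf B\mathbf b=(c_1,c_2,c_3)^T$, we have
\begin{align*}
\rho_3^{-1}g^0(u)&=\mathbf l\,u-\frac{(u_1-u_2)(u_2+u_3)}{1+u_2},\\
u^0&=\mathbf bW_1+\mathbf cW_2+\mathbf B\mathbf c\,W_3+\tfrac12D^2b^0(0)(\mathbf b,\mathbf b)R(W_1^2)+O(\e^4).
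\end{align*}
So $S_1=(\nu_2-\nu_1)(\nu_2-\nu_3)$ and $S_2=\mathbf l\,\mathbf c$.

Since $S_1=0$, we have $\nu_3=\nu_2$ and $\nu_1=(1-\varrho)\nu_2$. Then $u^0_2+u^0_3$ has no term of order one, and
\[
T_1=0,\qquad T_2=-\varrho\nu_2(c_2+c_3),\qquad T_4=\mathbf l\,\mathbf B\mathbf c .
\]
Also $\mathbf l\,\mathbf B=(-\tau_1,\rho_2,\tau_3)$, where
\[
\tau_1=\nu_2-\vartheta(\nu_0+\varrho\nu_2)<\nu_2,\qquad \tau_3=\nu_0+d_2+\varrho(\nu_2+d_3)>0 .
\]
The condition $S_2=0$ can be written in two ways: $c_2=c_1-\varrho c_3$, and $\rho_2=\tau_3+(1-\varrho)\tau_1$. Substituting both, we obtain the factorization
\[
T_4-T_2=\big[\tau_3+\varrho(\nu_2-\tau_1)\big]\big[c_1+(1-\varrho)c_3\big].
\]
The first factor is positive. Since $c_1=\nu_1(\nu_1-\vartheta\nu_0)+\nu_0\nu_2$ and $c_3=-\nu_2[(1-\vartheta)\nu_1+\nu_2+d_3]$, the second factor equals
\[
-\rho_1(\nu_2-\vartheta\nu_1)-\nu_1d_3<0 .
\]
Thus $e_1<0$ in case (d).
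\end{proof}

\subsection{The bifurcation equation}
Consider the solutions from Section 4.1 for $(a,s)$ in a small fixed complex polydisc about $(1,0)$. They satisfy $h=h^0+O(\e)$ in $C^{2+\alpha}$, where $h^0=a(1-s\cos\theta)$. By Cauchy's estimates, replacing $h$ by $h^0$ changes $\e^{-j}g^0(u^0)$ by $O(\e)$. Since $[q]\le C|G|_\alpha$, \eqref{Gfine} gives $|G|_\alpha\le C(|m|+|\sigma|+\e^{j-1})$ and
\[
\bar G=Y+O(\mathcal R),\qquad Y=m+\sigma h^0+\e^{j-1}\mathcal G[h^0],\qquad \mathcal R=\e(|m|+|\sigma|)+\e^j .
\]

Every closed plane curve satisfies $\oint\kappa\dd(r\sin\theta)=0$. Since $\e q-\kappa$ is constant on $\Gamma$, it follows that
\[
\int_0^\pi(q|_\Gamma)'\,r\sin\theta\dd\theta=0 .
\]
This extends to complex $(a,s)$ by analyticity. Put $\Xi=\log(1-s\cos\theta)$, so that $\Xi'=as\sin\theta/h^0$. We insert \eqref{trace} and integrate by parts. On a small fixed circle $|s|=s_0$ we find
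\begin{equation}\label{two}
\langle Y\rangle=O(\mathcal R),\qquad \langle Y\Xi\rangle=O(\mathcal R),
\end{equation}
where the averages now have the weight $h^0$.

Write $\operatorname{Cov}(f,\Xi)=\langle f\Xi\rangle-\langle f\rangle\langle\Xi\rangle$. Then
\[
\operatorname{Cov}(h^0,\Xi)=\tfrac12as^2+O(s^3),\qquad \operatorname{Cov}(\mathcal G[h^0],\Xi)=\tfrac12(je_0-e_1)a^js^2+O(s^3).
\]
So the functions
\[
\hat\sigma=-\frac{\operatorname{Cov}(\mathcal G[h^0],\Xi)}{\operatorname{Cov}(h^0,\Xi)},\qquad \hat m=-\langle\mathcal G[h^0]\rangle-\hat\sigma\langle h^0\rangle
\]
are holomorphic near $(1,0)$. Solving the linear system \eqref{two}, we get
\[
(m,\sigma)=\e^{j-1}(\hat m,\hat\sigma)+O(\e^j)
\]
on $|s|=s_0$. By the maximum principle this holds for $|s|\le s_0$. For such $\sigma$, the same argument with $h\equiv1$ gives $m_*(\sigma)=-\sigma-\e^{j-1}e_0+O(\e^j)$. The constraint \eqref{rad} therefore becomes
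\[
0=\Psi_\e(a,s):=\e^{1-j}\big[m(a,s)-m_*(\sigma(a,s))\big]=\Psi_0(a,s)+O(\e),\qquad \Psi_0=\hat m+\hat\sigma+e_0 .
\]
The function $\Psi_\e$ is even in $s$, and $\Psi_\e(1,0)=0$. By Cauchy's estimates its derivatives converge to those of $\Psi_0$. Furthermore,
\[
\Psi_0(a,0)=\big((j-1)e_0-e_1\big)a^j-(je_0-e_1)a^{j-1}+e_0,\qquad \p_a\Psi_0(1,0)=-e_1 .
\]

\medskip\noindent\underline{Case (i)} $e_1\ne0$. The implicit function theorem gives an analytic curve $a(s)$ of zeros of $\Psi_\e$, with $a(0)=1$, on an interval independent of $\e$.

\medskip\noindent\underline{Case (ii)} $e_1=e_2=0$ and $e_0\ne0$. Then $\p_a^2\Psi_0(1,0)=j(j-1)e_0$. At $a=1$ we have $\hat\sigma+je_0=O(s)$ and $\langle h^0-1\rangle=\langle(h^0-1)^2\rangle=s^2/2$. Expanding the identity $\langle\hat m+\hat\sigma h^0+e_0(h^0)^j\rangle=0$ about $h^0=1$, we get
\[
\Psi_0(1,s)=-\tfrac14j(j-1)e_0s^2+O(s^3).
\]
Hence there is a fixed real rectangle $|a-1|\le a_1$, $|s|\le s_1$ on which, for small $\e$,
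\[
e_0\,\p_a^2\Psi_\e>0,\qquad e_0\,\p_s^2\Psi_\e<0,\qquad e_0\Psi_\e(1\pm a_1,s)>0 .
\]
By evenness, $e_0\Psi_\e(1,s)<0$ for $0<s\le s_1$. So $\Psi_\e(\cdot,s)$ has exactly two zeros $a_-(s)<1<a_+(s)$. They are simple, and hence continuous in $s$.

If $e_0\p_a\Psi_\e(1,0)\ge0$, strict convexity shows that $\Psi_\e(\cdot,0)$ has no zero in $(1,1+a_1]$. Then $a_+(s)\to1$ as $s\to0$. Otherwise $a_-(s)\to1$, for the same reason. We take $a(s)$ to be a zero that tends to $1$.

\medskip
In both cases, the solutions with $a=a(s)$ satisfy \eqref{rad} and are not radial for $s>0$. By \eqref{mun}, they converge to the ring at $\mu=\mu_1$ as $s\to0$. Finally, $\rho_4>0$ because $\sigma=O(\e)$ and $\mu_c<0$. \qed

\section{Appendix}
\subsection{A supersolution}\label{A1}
For admissible $h$, let $\xi=\ell(\theta)-\beta y^2/4$. Then $\xi\le\ell$, $|\nabla\xi|\le C\e$, and $\xi_y=0$ on $y=0$. Since $\ell''=O(\e)$ and $\ell'^2\le C\e\ell$,
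\[
-\Delta\xi=\tfrac12\beta+O(\e)\ \text{ in }\Omega,\qquad \dn\xi+\beta\xi=\big(\tfrac12\beta+O(\e)\big)\ell\ \text{ on }\Gamma .
\]
By the maximum principle, a solution of the Robin problem in \eqref{RN} satisfies
\[
|u|\le C\ell\,(\|f\|_{L^\infty}+\|\psi\|_{L^\infty}).
\]
The same bound holds if a bounded drift term is added to $-\Delta$.

\subsection{The change of variables}\label{A2}
Let $h\in\B(h_0)$ and $\chi=h/h_0$. By \eqref{adm}, $|h-h_0|\le C\delta h_0$ and $|h'-h_0'|\le C\delta\sqrt{h_0}$. Therefore
\[
|\chi-1|_{2+\alpha}+|\sqrt{h_0}\,\chi'|_{1+\alpha}+|h_0\chi''|_\alpha\le C\delta .
\]
The pull-back to the region of $h_0$ replaces $r$, $\p_y$ and $\p_\theta$ by $1-\chi y$, $\chi^{-1}\p_y$ and $\p_\theta-\phi\,\p_y$, where $\phi=y\chi'/\chi$. We have
\begin{gather*}
(\p_\theta-\phi\,\p_y)^2u=u_{\theta\theta}-2\phi u_{\theta y}+\phi^2u_{yy}+(\phi\phi_y-\phi_\theta)u_y,\\
|\phi/\sqrt{h_0}|_{1+\alpha}+|\phi_\theta|_\alpha+|\phi\phi_y|_\alpha\le C\delta\e .
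\end{gather*}
By \eqref{wt}, $\Delta u$ changes by at most $C\delta[u]$ in $|\cdot|_\alpha$, and $\dn u/\ell$ changes by at most $C\delta[u]$ in $|\cdot|_{1+\alpha}$. All coefficients are holomorphic in $h$.

\subsection{Expansions of $R_\beta$}
Let $h\in\B(1)$, and let $f$ be a polynomial in $z$ with coefficients bounded in $C^{2+\alpha}$. The function
\[
\frac{\ell\bar f}\beta-\ell^2\int_0^z\!\!\int_0^{z'}f\dd z''\dd z'
\]
solves the Robin problem up to errors $O(\e)$ in $|f|_\alpha+|\psi|_{1+\alpha}$. Hence, in $|\cdot|_\alpha$,
\begin{equation}\label{X1}
R_\beta f=\ell\bar f/\beta+O(\e^2).
\end{equation}
Now let $f=f(\theta)$, and let $f$ and $h$ be bounded in $C^5$. The function
\[
\frac{\ell f}\beta+\frac{\ell^2f}{2\beta}+\frac{(\ell^2-y^2)f}2+\frac{(\ell(\ell f)')'}{\beta^2}-\frac{y^3f}6-\frac{y^2(\ell f)''}{2\beta}
\]
solves the problem up to errors $O(\e^2)$ in the same norms. Its last two terms are $O(\e^3)$, so
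\begin{equation}\label{X2}
R_\beta f=\frac{\ell f}\beta+\ell^2f\Big(\frac1{2\beta}+\frac{1-z^2}2\Big)+\frac{(\ell(\ell f)')'}{\beta^2}+O(\e^3).
\end{equation}

\end{document}
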